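\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\HH}{\mathscr H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\one}{\mathbf 1}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}
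\allowdisplaybreaks

\title{On the global minima of the energy-momentum relation\\ for general polaron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider particles coupled linearly to a Bose field, with an arbitrary reflection symmetric dispersion relation and form factor, and prove that the interaction does not change the set of global minima of the energy-momentum relation $E$. Moreover, $E(P)-E(0)$ is comparable to the free relation on bounded sets, and everywhere if the dispersion relation stays away from zero at infinity. An example shows that this last condition cannot be dropped. For any number of Fr\"ohlich polarons we also give an explicit lower bound.
\end{abstract}

\section{Introduction}

A particle coupled to a quantized field moves together with a cloud of bosons, which makes it heavier. The question of self-trapping asks whether the coupling can be so strong that a non-zero momentum costs no energy at all. For a single Fr\"ohlich polaron this was ruled out by Lampart, Mitrouskas and My\'sliwy \cite{LMM}. Here we answer the question for general linearly coupled models: the momenta that cost no energy are exactly those that cost no energy without the interaction.

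The models are defined on the Hilbert space
\[
\HH=L^2(\R^d,dx)\otimes L^2(Y)\otimes\cF ,\qquad d\ge1,
\]
where $\cF$ is the bosonic Fock space over $L^2(\R^d,dk)$. The variable $x$ is the center of mass of the particles. Their internal degrees of freedom live on a $\sigma$-finite measure space $Y$ with separable $L^2(Y)$. The Hamiltonian is
\begin{equation}\label{eq:H}
H=p^2+h+H_f+\phi(v_{x,y}),\qquad v_{x,y}(k)=e^{-ikx}v(k,y),
\end{equation}
with $p=-i\nabla_x$, $H_f=d\Gamma(\omega)$ and $\phi(f)=a(f)+a^*(f)$. Throughout we assume the following.
\begin{itemize}
\item[(A1)] $h\ge0$ is self-adjoint on $L^2(Y)$, and $e^{-th}$ preserves positivity for $t>0$.
\item[(A2)] $\omega$ and $v$ are measurable, with $0<\omega(k)=\omega(-k)<\infty$ and $v(-k,y)=\overline{v(k,y)}$ a.e.
\item[(A3)] $|v(k,y)|\le g(k)$ for a function $g$ with $\displaystyle\int\frac{g(k)^2\,dk}{\omega(k)+k^2\min\{\omega(k),1\}}<\infty$.
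\end{itemize}
Under these assumptions \eqref{eq:H} is defined through its quadratic form, as explained in the appendix.

For one particle, $Y$ is a point and $h=0$. The phase of $v$ can then be removed by a unitary transformation, so it suffices that $|v|$ is even. The Fr\"ohlich model is the case $d=3$, $\omega=1$, $v\propto|k|^{-1}$. For $N$ particles with arbitrary masses, $y$ stands for the relative coordinates, the positions are $x_j=x+r_j(y)$, and $v(k,y)=\sum_je^{-ikr_j(y)}v_j(k)$. Up to a constant, $h$ is then the relative kinetic energy plus a real potential $V$, such as the Coulomb repulsion. It suffices that $V_+$ is locally integrable and $V_-$ is form bounded with relative bound less than one. That the total mass is $1/2$ is a choice of the unit of length. Identical bosons are included by dividing $Y$ by the permutations. Two fermions of spin $1/2$ are included as well, since all spatial wave functions occur for them.

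The Hamiltonian commutes with the total momentum $\Pi=p+P_f$, where $P_f=d\Gamma(k)$. It is therefore the direct integral over $P\in\R^d$ of the operators
\[
H(P)=(P-P_f)^2+h+H_f+\phi(v_{0,y})
\]
on $L^2(Y)\otimes\cF$. We study the energy-momentum relation and its distance from the value at zero,
\[
E(P)=\inf\sigma(H(P)),\qquad \Delta(P)=E(P)-E(0).
\]
We compare it with the relation of a free particle in the presence of the free field,
\[
E_0(P)=\inf\sigma\big((P-P_f)^2+H_f\big)=\inf_{(k,e)\in\Sigma}\big\{(P-k)^2+e\big\}.
\]
Here $\Sigma$ is the joint spectrum of $(P_f,H_f)$. It is the closure of the set of finite sums, including the empty one, of points in the essential range of $k\mapsto(k,\omega(k))$. The zero set of $E_0$ is
\[
G=\{k\in\R^d\,|\,(k,0)\in\Sigma\},
\]
a closed subgroup of $\R^d$ that depends only on $\omega$. For $\omega=1$ one has $E_0(P)=\min\{P^2,1\}$, and for $\omega=|k|$ one has $E_0(P)\asymp\min\{P^2,|P|\}$. In both cases $G=\{0\}$. For $\omega=|\sin k|$ in one dimension $G=\pi\Z$, and for $\omega=k^2$ one has $G=\R^d$.

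The inequality $E(0)\le E(P)$ is due to Gross \cite{Gross}. Gerlach and L\"owen \cite{GL} proposed a Perron--Frobenius argument for its strictness; see also the discussion in \cite{DyS}. This argument was made rigorous in \cite{LMM} for one particle with $\omega=1$ and a form factor that is positive in position space. The proof needs a ground state at the minimizing momentum, which is obtained from M\o ller's results on the essential spectrum \cite{Moller}.

For one Fr\"ohlich polaron much more is now known. Polzer \cite{Polzer23} showed that $E$ is a non-decreasing concave function of $P^2$, strictly so below the essential spectrum. Brooks and Seiringer \cite{BS} determined its strong coupling limit, and Schmidt \cite{Schmidt} proved that it reaches the essential spectrum at a finite momentum. Monotonicity and concavity were extended by Desio and Seiringer \cite{DeS}. Polzer \cite{Polzer26} bounded $\Delta$ from below in terms of the spectral gap and the vacuum overlap of $H(0)$. These two works treat one particle and rely on a Gaussian mixture structure: in \cite{Polzer26}, $|v|^2$ is completely monotone and $\omega$ is a Bernstein function, both as functions of $k^2$. For general ultraviolet regular interactions, Betz and Spohn \cite{BeSp} proved positivity of the diffusion constant of the path measure, which corresponds to the behavior of $E$ near zero.

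In our setting there is no such structure. The function $E$ need not be monotone, and $H(P)$ need have neither a gap nor a ground state, for instance because the bosons are massless or the particles do not bind. What remains are the following elementary properties, proved in Section~\ref{sec:proof}. Apart from standard facts about Fock space, the proofs of our theorems are self-contained.

\begin{lemma}\label{lem:basic}
The function $\Delta$ is continuous and even, and for all $P\in\R^d$:
\begin{itemize}
\item[\rm(i)] $0\le\Delta(nP)\le n^2\Delta(P)$ for all $n\in\N$.
\item[\rm(ii)] $\Delta(P+k)\le\Delta(P)+e$ for all $(k,e)\in\Sigma$, and $\Delta(P)\le E_0(P)$.
\item[\rm(iii)] $\Delta(P)\ge\frac12E_0(P)-C$, with $C$ independent of $P$.
\end{itemize}
\end{lemma}

\subsection{Main results}

Our main theorem is a converse to the bound $\Delta\le E_0$.

\begin{theorem}\label{thm:main}
Assume {\rm(A1)--(A3)}.
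\begin{itemize}
\item[\rm(i)] The set of global minima of $E$ is $G$. In particular, $E(0)<E(P)$ holds for all $P\ne0$ if and only if this is so without interaction.
\item[\rm(ii)] On every bounded subset of $\R^d$ there is a constant $c>0$ such that
\begin{equation}\label{eq:main}
c\,E_0(P)\le E(P)-E(0)\le E_0(P).
\end{equation}
\item[\rm(iii)] If $\omega$ is bounded away from zero outside a bounded set, then \eqref{eq:main} holds on all of $\R^d$ with one constant $c>0$.
\end{itemize}
\end{theorem}

\begin{remark}
The structural assumptions cannot be omitted, even for Gross' inequality. Let $d=1$ and $\omega=1$, and let $\lambda\neq0$ be small. For one particle and $v=\lambda\one_{[0,1]}$, which violates (A2), perturbation theory gives $E'(0)=-2\lambda^2\int_0^1k(1+k^2)^{-2}dk+O(\lambda^4)\neq0$. Next let $Y=\Z/3\Z$, let $h$ be the matrix with all entries one, and let $v=\lambda\one_{[-1,1]}(k)e^{2\pi iy\operatorname{sgn}(k)/3}$. Only (A1) is violated. The two lowest eigenvalues belong to different sectors of a $\Z/3\Z$-symmetry and cross at $P=0$ with slopes $\pm2\lambda^2\int_0^1k\,[(1+k^2)^{-2}-(4+k^2)^{-2}]\,dk+O(\lambda^4)$. In both cases zero is not a minimum. Because of (A1), our results do not cover three or more fermions.
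\end{remark}

As a corollary we obtain a criterion for uniqueness of the minimum, together with finiteness of the effective mass and absence of self-trapping.

\begin{corollary}\label{cor}
\begin{itemize}
\item[\rm(i)] If $\omega(k)\ge c\min\{|k|,1\}$ a.e.\ for some $c>0$, then $\Delta(P)\ge c'\min\{P^2,1\}$ for some $c'>0$. Conversely, if $\omega$ is bounded away from zero outside a bounded set and zero is the only global minimum of $E$, then $\omega$ satisfies such a bound.
\item[\rm(ii)] Unless $E_0$ vanishes identically, $\inf\sigma(H)$ is not an eigenvalue of $H$.
\end{itemize}
\end{corollary}

\begin{proof}
The bound on $\omega$ implies $e\ge c\min\{|k|,1\}$ on $\Sigma$, and hence $E_0(P)\ge c''\min\{P^2,1\}$. Now apply Theorem~\ref{thm:main}(iii). If there is no such bound, there are points $(k_n,e_n)$ in the essential range with $k_n\neq0$ and $e_n/\min\{|k_n|,1\}\to0$. By the assumption at infinity the $k_n$ are bounded. The multiples $\lceil|k_n|^{-1}\rceil(k_n,e_n)\in\Sigma$ then accumulate at some $(k,0)$ with $|k|\ge1$, so $G\ne\{0\}$. For (ii), the total momentum of a ground state would be supported in $G$, and a proper closed subgroup has Lebesgue measure zero.
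\end{proof}

It is natural to ask whether \eqref{eq:main} holds globally for every $\omega$. This is false.

\begin{theorem}\label{thm:example}
There is a model with one particle in $d=1$ that satisfies {\rm(A1)--(A3)} and $G=\{0\}$, and for which $\Delta(2^J)/E_0(2^J)\to0$ as $J\to\infty$.
\end{theorem}

The constant in \eqref{eq:main} is not explicit. Our last result provides an explicit bound for $N$ Fr\"ohlich polarons in $\R^3$,
\begin{equation}\label{eq:HN}
H=\sum_{j=1}^N\Big(p_j^2+\phi\big(e^{-ikx_j}g\big)\Big)+\sum_{i<j}\frac{U}{|x_i-x_j|}+\cN,\qquad g(k)=\sqrt{\frac{\alpha}{2\pi^2}}\,\frac1{|k|},
\end{equation}
acting on $L^2(\R^{3N})\otimes\cF$, where $\cN=d\Gamma(1)$.

\begin{theorem}\label{thm:explicit}
Let $\mathfrak m=N+\frac43N^2\alpha+64N\alpha\,(3+26N^3\alpha^2)^{3/2}$. For the operator \eqref{eq:HN} and all $N\ge1$, $\alpha>0$, $U\ge0$ and $P\in\R^3$,
\[
\frac{P^2}{(\sqrt{\mathfrak m}+|P|)^2}\le E(P)-E(0)\le\min\Big\{\frac{P^2}N,1\Big\}.
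\]
\end{theorem}

No binding is assumed. The lower bound tends to the exact limit $1$ as $|P|\to\infty$, which the bound in \cite{Polzer26} does not. For $N=1$ the order $\alpha^4$ of $\mathfrak m$ at strong coupling is optimal by \cite{BS}.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

We measure the distance of a momentum from those that the free field carries cheaply by
\[
\delta(P)=\min\Big\{1,\inf_{(k,e)\in\Sigma}\big(|P-k|+e\big)\Big\}.
\]
The set $\Sigma$ is closed under addition and under $(k,e)\mapsto(-k,e)$. Hence $\delta$ is even and subadditive. It satisfies $\delta(P)\le|P|$, so it is continuous. Its zero set is $G$, and $\delta(k)\le e$ on $\Sigma$. The core of the proof is the following statement, which we prove in Section~\ref{sec:key}.

\begin{proposition}\label{prop:key}
If $\Delta(P_n)\to0$ for a sequence $P_n\in\R^d$, then $\delta(P_n)\to0$.
\end{proposition}

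Given this, $\Delta(P)=0$ implies $P\in G$. The converse follows from $0\le\Delta\le E_0$, which proves (i).

For (ii) and (iii) we may assume $G\ne\R^d$. Proposition~\ref{prop:key} shows that $\Delta$ is bounded away from zero on $\{\delta\ge\eps\}$, for each $\eps>0$. Together with Lemma~\ref{lem:basic}(iii) this gives
\begin{equation}\label{eq:far}
\Delta\ge c_\eps E_0\quad\text{on }\{\delta\ge\eps\}.
\end{equation}

Next we consider momenta close to $G$. The functions $\delta$, $E_0$ and $\Delta$ are $G$-periodic, the last one by Lemma~\ref{lem:basic}(ii). In particular $E_0(P)\le\dist(P,G)^2$. Let $V$ be the largest linear subspace contained in $G$. Then $G\cap V^\perp$ is discrete, so for some $r\in(0,1)$ the compact set $S=\{Q\in V^\perp\,|\,r\le|Q|\le2r\}$ does not meet $G$. On $S$ both $\delta$ and $\Delta$ are bounded below by some $c_0>0$.

Let $0<\dist(P,G)\le r$. After subtracting a nearest point of $G$ we have $P\in V^\perp$ and $|P|=\dist(P,G)$. For $n=\lceil r/|P|\rceil$ the point $nP$ lies in $S$, and $n\le2r/|P|$. Lemma~\ref{lem:basic}(i) and the subadditivity of $\delta$ now give
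\begin{equation}\label{eq:near}
\Delta(P)\ge\frac{c_0}{4r^2}\dist(P,G)^2\ge\frac{c_0}{4r^2}E_0(P),\qquad\delta(P)\ge\frac{c_0}{2r}\dist(P,G).
\end{equation}
On a bounded subset of $\{\dist(\cdot,G)\ge r\}$ the function $\delta$ is bounded away from zero by compactness. Thus \eqref{eq:far} and \eqref{eq:near} prove (ii).

For (iii), let $\tau(k)=\min\{\dist(k,G),1\}$. We have just seen that $\delta\ge c\tau$ on every bounded set. By $e\ge\delta(k)$ and the assumption on $\omega$, there is thus a $c\in(0,1]$ with $e\ge c\tau(k)$ on the whole essential range of $(k,\omega(k))$. Since $\tau$ is subadditive and continuous, this extends to $\Sigma$, and so $\delta\ge c\tau$ on $\R^d$. Hence \eqref{eq:far} with $\eps=cr$ covers all momenta not covered by \eqref{eq:near}. This completes the proof of Theorem~\ref{thm:main}.

\begin{proof}[Proof of Lemma \ref{lem:basic}]
Continuity and (iii) follow from Proposition~\ref{prop:def}. By the same proposition it suffices to prove the other claims for the operators $H_\Lambda(P)$ with cutoff. We denote their forms by $\mathfrak q_P$ and omit $\Lambda$. We use the Schr\"odinger representation of Proposition~\ref{prop:pos}, in which complex conjugation maps $H(P)$ to $H(-P)$. Thus $\Delta$ is even.

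(i) Let $\Psi$ be normalized and in the form domain, and write $\Psi=u\Phi$ with $\Phi=|\Psi|$ and $|u|=1$. For a positivity preserving contraction $B$ and a complex number $\zeta$ with $|\zeta|=1$, put
\[
d_n=1-\re\zeta^n\la u^n\Phi,Bu^n\Phi\ra,\qquad n\in\N_0 .
\]
If $u$ takes finitely many values $z_i$ on sets $A_i$, then
\[
d_n-d_0=\tfrac12\sum_{i,j}\la\one_{A_i}\Phi,B\one_{A_j}\Phi\ra\,|z_i^n-\zeta^nz_j^n|^2 .
\]
Hence $0\le d_n-d_0\le n^2(d_1-d_0)$, and by uniform approximation this holds for all $u$.

We apply this with $B=e^{-t(h+H_f)}$ and $\zeta=1$, dividing by $t$. We also apply it with $B=e^{-itP_{f,j}}$ and $\zeta=e^{itP_j}$ for each component $j$, dividing by $t^2/2$. By the spectral theorem the limits $t\downarrow0$ exist in $[0,\infty]$. They are the expectations of $h+H_f$ and of $(nP_j-P_{f,j})^2$ in $u^n\Phi$. These are finite for $n=1$, hence for $n=0$, and hence for all $n$. The interaction is a multiplication operator, so its expectation does not depend on $n$. Therefore
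\[
0\le\mathfrak q_{nP}(u^n\Phi)-\mathfrak q_0(\Phi)\le n^2\big(\mathfrak q_P(\Psi)-\mathfrak q_0(\Phi)\big).
\]
Since $\mathfrak q_0(\Phi)\ge E(0)$, we get $0\le\Delta(nP)\le n^2(\mathfrak q_P(\Psi)-E(0))$ for $n\ge1$. It remains to minimize over $\Psi$.

(ii) Let $(k,e)$ be in the essential range. Choose normalized $f_m$ supported in the set of $k'$ with $|k'-k|+|\omega(k')-e|<1/m$; these converge weakly to zero. Let $\Psi$ be a normalized vector in the domain of $H(P)$ with finitely many bosons. Such vectors form a core. The commutation relations give
\[
H(P+k)a^*(f_m)\Psi-a^*(f_m)(H(P)+e)\Psi\to0,\qquad a(f_m)\Psi\to0 .
\]
Using $a^*(f_m)\Psi$ as trial states we find $E(P+k)\le\mathfrak q_P(\Psi)+e$, and so $E(P+k)\le E(P)+e$. By iteration and continuity this extends to $\Sigma$. Moreover, $\mathfrak q_P+\mathfrak q_{-P}=2\mathfrak q_0+2P^2$ implies $\Delta(P)\le P^2$. Thus $\Delta(P)\le\Delta(P-k)+e\le(P-k)^2+e$ for all $(k,e)\in\Sigma$.
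\end{proof}

\begin{remark}
The bound \eqref{eq:main} also holds, on all of $\R^3$, for the renormalized Nelson model with one particle. Here $\omega=(k^2+m^2)^{1/2}$ with $m\ge0$ and $v=\lambda\omega^{-1/2}$, so (A3) fails. By \cite[Lem.~3.1, Thm.~3.3]{GW}, the operators with ultraviolet cutoff, shifted by suitable constants, are uniformly bounded below and converge in norm-resolvent sense to an operator $H$. Its form domain is $U^*D(H_0^{1/2})$, where $H_0=p^2+H_f$ and the unitary Gross transformation $U$ commutes with $\Pi$. The fiber resolvents then converge uniformly in $P$, so Lemma~\ref{lem:basic}(i) and (ii) carry over. The closed graph theorem gives $H+C\ge cU^*H_0U\ge cE_0(\Pi)$. Since $E_0(P)\to\infty$, this proves \eqref{eq:main} outside a large ball. Inside the ball it follows from Lemma~\ref{lem:basic}(i), as in \eqref{eq:near}.
\end{remark}

\subsection{Proof of Proposition \ref{prop:key}}\label{sec:key}

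We work on the full space $\HH$ in the Schr\"odinger representation. We write $\cE=\inf\sigma(H)=E(0)$, $\cQ$ for the form domain of $H$, and
\[
R(w)=(H-\cE+w)^{-1}\quad(w>0),\qquad L=H-\cE+1,\qquad R=R(1).
\]
We call normalized vectors $\Psi_n\in\cQ$ a \emph{minimizing sequence} if $\la H\ra_{\Psi_n}\to\cE$. In that case $\Phi_n=|\Psi_n|$ is a minimizing sequence too, by Proposition~\ref{prop:pos}. Also $wR(w)\Psi_n-\Psi_n\to0$ in $\cQ$, by the spectral theorem.

In the Perron--Frobenius argument of \cite{GL,LMM}, a ground state must agree with its absolute value up to a phase. For minimizing sequences this is false. We show instead that $\Psi_n$ and $\Phi_n$ have asymptotically the same distribution of the momentum carried by the particles and by all but the very soft and very hard bosons. The remaining bosons have little energy, so their momentum is small as measured by $\delta$.

Let $\cA$ be the $C^*$-algebra generated by the resolvents $R(w)$, $w>0$, and the bounded measurable functions of $(x,y)$.

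\begin{lemma}\label{lem:algebra}
For every minimizing sequence and every $A\in\cA$, we have $\la A\ra_{\Psi_n}-\la A\ra_{\Phi_n}\to0$.
\end{lemma}

\begin{proof}
By linearity and density it suffices to consider $A=f_0B_1f_1\cdots B_mf_m$ with $B_j=w_jR(w_j)$ and $0\le f_j\le1$. Let $B=B_1\cdots B_m$. Both $A$ and $B-A$ preserve positivity. Any positivity preserving $T$ satisfies $|\la T\ra_{\Psi_n}|\le\la T\ra_{\Phi_n}$, so
\[
D_n(T):=\la T\ra_{\Phi_n}-\re\la T\ra_{\Psi_n}\ge0 .
\]
It follows that $0\le D_n(A)\le D_n(B)\le1-\la B\ra_{\Psi_n}\to0$. Finally, $|\la A\ra_{\Psi_n}|\le\la A\ra_{\Phi_n}\le1$ gives $(\im\la A\ra_{\Psi_n})^2\le2D_n(A)$.
\end{proof}

The next lemma shows that the algebra detects the momentum of the particles.

\begin{lemma}\label{lem:translation}
For all $\xi\in\R^d$ and $w>0$, we have $e^{i\xi p}R(w)\in\cA$.
\end{lemma}

\begin{proof}
By the resolvent identity we may take $w=1$. Let $X=\xi\cdot p$ and $J_s=(1+sL)^{-1}\in\cA$ for $s>0$. As forms on $\cQ$ we have $e^{-it\xi x}Le^{it\xi x}=L+2tX+t^2\xi^2$. Hence, in norm,
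\[
e^{-it\xi x}J_se^{it\xi x}=J_s-2st\,J_sXJ_s+O(t^2).
\]
So the bounded self-adjoint operator $X_s=J_sXJ_s$ belongs to $\cA$, and so does $e^{iX_s}$. By Duhamel's formula,
\begin{equation}\label{eq:duhamel}
\|(e^{iX}-e^{iX_s})R\|\le\sup_t\|(X-X_s)e^{itX}R\| ,
\end{equation}
and it remains to show that the right side tends to zero as $s\to0$.

Give $\cQ$ the norm $\|L^{1/2}\cdot\|$. Then $J_s$ is a contraction on $\HH$ and on $\cQ$, and
\begin{equation}\label{eq:Js}
\|1-J_s\|_{\cB(\cQ,\HH)}\le\sqrt s,\qquad\|(1-J_s)R\|_{\cB(\HH,\cQ)}\le\sqrt s .
\end{equation}
In particular $X-X_s$ is bounded in $\cB(\cQ,\HH)$, uniformly in $s$. Let $R_0=(H_0+1)^{-1}$ with $H_0=p^2+h+H_f$. We split the interaction as $W=W_\Lambda+(W-W_\Lambda)$, in the notation of Proposition~\ref{prop:def}. The resolvent identity gives
\[
R=R_0B_\Lambda+O(\eps_\Lambda),\qquad R_0=RB'_\Lambda+O(\eps_\Lambda)\qquad\text{in }\cB(\HH,\cQ),
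\]
where $B_\Lambda=1+(\cE-W_\Lambda)R$ and $B_\Lambda'=1+(W_\Lambda-\cE)R_0$ are bounded on $\HH$, and $\eps_\Lambda\to0$. The second formula and \eqref{eq:Js} show that $(1-J_s)R_0\to0$ in $\cB(\HH,\cQ)$. Since $XR_0\in\cB(\HH,\cQ)$, we conclude that
\[
(X-X_s)R_0=(1-J_s)XR_0+J_sX(1-J_s)R_0\to0
\]
in norm. As $X$ commutes with $H_0$, the first formula gives $e^{itX}R=R_0e^{itX}B_\Lambda+O(\eps_\Lambda)$ in $\cB(\HH,\cQ)$, uniformly in $t$. So the upper limit of \eqref{eq:duhamel} is $O(\eps_\Lambda)$ for every $\Lambda$, and hence zero.
\end{proof}

We now add the momentum of the bosons in the set
\[
M=M_\Lambda=\{k\,|\,|k|\le\Lambda,\ \Lambda^{-1}\le\omega(k)\le\Lambda\}.
\]

\begin{lemma}\label{lem:K}
Let $K=p+d\Gamma(k\one_M)$. For every minimizing sequence and every bounded continuous function $F$ on $\R^d$, we have $\la F(K)\ra_{\Psi_n}-\la F(K)\ra_{\Phi_n}\to0$.
\end{lemma}

\begin{proof}
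Since $|K|\le|p|+\Lambda^2H_f$, the distributions of $K$ in $\Psi_n$ and in $\Phi_n$ are tight. Passing to subsequences, we see that it suffices to treat $F(K)=e^{i\xi K}$.

Let $\rho_k$ denote multiplication by $v_{x,y}(k)$. For $k_1,\dots,k_m\in M$ define $T_0=1$ and
\[
T_m(k_1,\dots,k_m)=-R\Big(\sum_j\omega(k_j)\Big)\sum_{j=1}^m\rho_{k_j}T_{m-1}(k_1,\dots,\widehat{k_j},\dots,k_m)\in\cA .
\]
By induction, $\|T_m\|\le\prod_jg(k_j)/\omega(k_j)$. We claim that for every $m\ge0$, as $n\to\infty$,
\begin{equation}\label{eq:aT}
r_{m,n}:=a_kT_m(k_1,\dots,k_m)\Psi_n-T_{m+1}(k_1,\dots,k_m,k)\Psi_n\to0\quad\text{in }L^2(M^{m+1},\HH).
\end{equation}
Indeed, $R\Psi_n-\Psi_n\to0$ in $\cQ$. The pull-through formula \eqref{eq:pull} therefore gives
\[
a_k\Psi_n=R(1+\omega(k))(a_k\Psi_n-\rho_k\Psi_n)+o(1)\quad\text{in }L^2(M,\HH).
\]
We multiply by $(1-R(1+\omega(k)))^{-1}=1+R(\omega(k))$, which has norm at most $1+\Lambda$. This yields $a_k\Psi_n=-R(\omega(k))\rho_k\Psi_n+o(1)$, which is the case $m=0$. For $m\ge1$, formula \eqref{eq:pull} and the definition of $T_{m+1}$ give
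\[
r_{m,n}=-R\Big(\omega(k)+\sum_j\omega(k_j)\Big)\sum_{j=1}^m\rho_{k_j}\,r_{m-1,n}(k_1,\dots,\widehat{k_j},\dots,k_m,k).
\]
Since $g\in L^2(M)$, the claim follows by induction.

Put $z(k)=(e^{i\xi k}-1)\one_M(k)$ and $U_s=e^{i\xi p}\,\Gamma(1+sz)$ for $s\in[0,1]$. These are contractions, with $U_0=e^{i\xi p}$ and $U_1=e^{i\xi K}$. Differentiating on each $n$-boson sector, we find for $\Theta\in\cQ$
\[
\la\Theta,U_s\Theta\ra=\la\Theta,U_0\Theta\ra+\int_0^s\!dt\int_Mz(k)\la a_k\Theta,U_ta_k\Theta\ra\,dk .
\]
Consider the functions
\[
F_{m,n}(s)=\int_{M^m}\prod_jz(k_j)\,\la T_m\Psi_n,U_sT_m\Psi_n\ra\,dk_1\cdots dk_m .
\]
They satisfy $|F_{m,n}|\le\kappa^m$ with $\kappa=2\int_Mg^2/\omega^2$. By \eqref{eq:aT},
\[
F_{m,n}(s)=F_{m,n}(0)+\int_0^sF_{m+1,n}(t)\,dt+o(1)
\]
as $n\to\infty$, uniformly in $s$. Iterating $l$ times leaves a remainder of size at most $\kappa^l/l!+o(1)$. Therefore
\begin{equation}\label{eq:series}
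\la e^{i\xi K}\ra_{\Psi_n}=\sum_{m=0}^\infty\frac1{m!}\int_{M^m}\prod_jz(k_j)\,\la T_m^*e^{i\xi p}T_m\ra_{\Psi_n}\,dk_1\cdots dk_m+o(1).
\end{equation}
The same formula holds for the minimizing sequence $\Phi_n$. For $m\ge1$ we have $T_m^*e^{i\xi p}T_m\in\cA$ by Lemma~\ref{lem:translation}. For $m=0$ we may replace $e^{i\xi p}$ by $e^{i\xi p}R\in\cA$. By Lemma~\ref{lem:algebra} and dominated convergence, the difference of the two series tends to zero.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:key}]
Since $E$ is continuous and $E(P_n)\to\cE$, there is a minimizing sequence $\Psi_n$ in the spectral subspaces $|\Pi-P_n|\le1/n$. The operator $e^{i\xi\Pi}$ preserves positivity, so
\[
\la e^{i\xi\Pi}\ra_{\Phi_n}\ge|\la e^{i\xi\Pi}\ra_{\Psi_n}|\to1
\]
for every $\xi$. By L\'evy's continuity theorem, $\la\delta(\Pi)\ra_{\Phi_n}\to0$.

Fix $\Lambda$, and let $K'=d\Gamma(k\one_{M^c})$ and $H_f'=d\Gamma(\omega\one_{M^c})$. The operators $K$, $K'$ and $H_f'$ commute, and $\Pi=K+K'$. The joint spectrum of $(K',H_f')$ lies in $\Sigma$, so $\delta(K')\le H_f'$. In the operator $H_\Lambda$ with cutoff, the bosons outside $M$ are free, and thus
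\begin{equation}\label{eq:decouple}
H_\Lambda\ge\cE_\Lambda+H_f',\qquad\cE_\Lambda=\inf\sigma(H_\Lambda).
\end{equation}
By Proposition~\ref{prop:def}, every minimizing sequence therefore satisfies $\limsup_n\la\delta(K')\ra\le C\eps_\Lambda$.

We now use the subadditivity of $\delta$ twice, and Lemma~\ref{lem:K} in between:
\begin{align*}
\delta(P_n)&\le\la\delta(P_n-\Pi)\ra_{\Psi_n}+\la\delta(K')\ra_{\Psi_n}+\la\delta(K)\ra_{\Psi_n}\\
&\le C\eps_\Lambda+\la\delta(K)\ra_{\Phi_n}+o(1)\\
&\le C\eps_\Lambda+\la\delta(K')\ra_{\Phi_n}+\la\delta(\Pi)\ra_{\Phi_n}+o(1)\le2C\eps_\Lambda+o(1).
\end{align*}
Letting $n\to\infty$ and then $\Lambda\to\infty$ proves the claim.
\end{proof}

\section{Proof of Theorem \ref{thm:example}}

We construct soft modes at the momenta $q_j=2^j$, each of which is highly occupied because it is driven by the second harmonic of the previous one. Such a mode carries momentum much more cheaply than a free boson does.

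Let $\lambda_j>0$ be summable, and let $\omega_0=1$ and $0<\omega_j\le\omega_{j-1}/2$. For $j\ge1$ set
\[
I_j=\{k\,|\,||k|-q_j|\le\omega_j^2\},\qquad\omega=\omega_j\ \text{ and }\ v=-(\lambda_j\omega_j/|I_j|)^{1/2}\ \text{ on }I_j .
\]
Elsewhere let $\omega=1$ and $v=0$. Then $v$ and $v/\sqrt\omega$ are in $L^2$, so (A1)--(A3) hold.

If $(k,e)\in\Sigma$ and $e<\omega_J$, only the sets $I_j$ with $j>J$ contribute, and so $\dist(k,2q_J\Z)\le e$. For $|P|\le q_J$ this gives $(P-k)^2+e\ge(|P|-e)_+^2+e$. Hence
\begin{equation}\label{eq:E0ex}
G=\{0\},\qquad E_0(q_J)\ge\omega_J .
\end{equation}

To choose the parameters, let $H^{(J)}$ be the Hamiltonian with Fock space over $L^2(I_1\cup\dots\cup I_J)$, with $H^{(0)}=p^2$. Let $\cE_J\le0$ be the bottom of its spectrum. Taking infima over normalized states, define
\begin{align*}
\cP_J&=\inf\big\{\la H^{(J-1)}\ra-\lambda_J|\la e^{iq_Jx}\ra|^2\big\},\qquad\gamma_J=\cE_{J-1}-\cP_J,\\
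\cP_J'&=\inf\big\{\la H^{(J-1)}\ra-\lambda_J|\la e^{iq_Jx}\ra|^2-\lambda_{J+1}|\la e^{2iq_Jx}\ra|^2\big\}.
\end{align*}
These quantities do not depend on $\omega_J$. We write $f_\pm$ for the normalized indicator functions of the two components of $I_J$, and $b_\pm=a(f_\pm)$.

\begin{lemma}\label{lem:classical}
As $\omega_J\to0$ with the other parameters fixed, $\cE_J\to\cP_J$ and $\limsup\cP_{J+1}\le\cP_J'$.
\end{lemma}

\begin{proof}
Multiply a state $\Psi$ for $H^{(J-1)}$ by the coherent state with amplitude $-v(k)\la e^{-ikx}\ra_\Psi/\omega_J$ on $I_J$. This leaves the distribution of $x$ unchanged, and the expectation of $H^{(J)}$ is
\[
\la H^{(J-1)}\ra_\Psi-\frac{\lambda_J}{|I_J|}\int_{I_J}|\la e^{ikx}\ra_\Psi|^2dk .
\]
The integrand is continuous, which gives both upper bounds.

For the lower bound on $\cE_J$, the IMS formula and translation invariance provide a state supported in $|x|\le1/\omega_J$ with energy at most $\cE_J+C\omega_J^2$. Its field energy is bounded uniformly in $\omega_J$. Replacing $e^{-ikx}$ by $e^{\mp iq_Jx}$ on the two components of $I_J$ therefore changes its energy by $O(\omega_J)$. The resulting operator is at least
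\[
H^{(J-1)}+\sum_\pm\Big(\omega_Jb_\pm^*b_\pm-\sqrt{\lambda_J\omega_J/2}\,\big(e^{\mp iq_Jx}b_\pm^*+e^{\pm iq_Jx}b_\pm\big)\Big).
\]
In the coherent state representation $b_\pm$ and $b_\pm^*b_\pm$ have the upper symbols $z_\pm$ and $|z_\pm|^2-1$. Minimizing over $z_\pm$ shows that this operator is at least $\cP_J-2\omega_J$.
\end{proof}

\begin{lemma}\label{lem:harmonic}
If $\gamma_J>0$, then $\cP_J'<\cP_J$ for every $\lambda_{J+1}>0$.
\end{lemma}

\begin{proof}
Write $q=q_J$. By translation invariance,
\[
\cP_J=\min_{t\ge0}\big\{\inf\sigma(H^{(J-1)}-2\lambda_Jt\cos qx)+\lambda_Jt^2\big\}.
\]
Since $\gamma_J>0$, the minimum is attained at some $t>0$. Put $\beta=\lambda_Jt$ and $\tilde H=H^{(J-1)}-2\beta\cos qx$, and let $\tilde\cE=\inf\sigma(\tilde H)$, which is negative. A minimizing sequence for $\tilde H$ is also one for $\cP_J$. So it suffices to find one along which $\la e^{2iqx}\ra$ stays away from zero.

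In this proof positivity refers to the momentum representation of the particle and the bosons, as in \cite{Frohlich}. There $\tilde H=D-S$, where $D=p^2+H_f$ is a multiplication operator and $S-\beta e^{-iqx}$ preserves positivity. Hence the resolvent of $\tilde H$ preserves positivity, and there are normalized $\Psi_n\ge0$ with $(\tilde H-\tilde\cE)\Psi_n\to0$. With $T=\beta(D-\tilde\cE)^{-1}e^{-iqx}$ we have
\[
\Psi_n=(D-\tilde\cE)^{-1}S\Psi_n+o(1)\ge T\Psi_n+o(1),
\]
and by iteration $\Psi_n\ge T^2\Psi_n+o(1)$. The operator
\[
e^{2iqx}T^2=\beta^2\big((p-2q)^2+H_f-\tilde\cE\big)^{-1}\big((p-q)^2+H_f-\tilde\cE\big)^{-1}
\]
is at least $c(D+1)^{-2}$. Thus $\la e^{2iqx}\ra_{\Psi_n}\ge c\la D+1\ra_{\Psi_n}^{-2}-o(1)$ by Jensen's inequality, and $\la D\ra_{\Psi_n}$ is bounded.
\end{proof}

We now fix the parameters inductively. Choose $\lambda_1$ so large that $\gamma_1>0$. Suppose $\lambda_1,\dots,\lambda_J$ and $\omega_1,\dots,\omega_{J-1}$ are chosen with $\gamma_J>0$, and put $\lambda_{J+1}=\min\{\lambda_J/2,\gamma_J/8\}$. By the two lemmas we can take $\omega_J$ so small that
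\[
\gamma_{J+1}>0,\qquad\cE_J\le\cE_{J-1}-\tfrac34\gamma_J,\qquad\lambda_J\omega_J\le\gamma_J^2/J .
\]

For the resulting model, $\cE\le\cE_J\le\cE_{J-1}-\frac34\gamma_J$. Completing the square in the modes $j>J$ gives
\[
H(0)-\phi(\one_{I_J}v)\ge\cE_{J-1}-\sum_{j>J}\lambda_j\ge\cE_{J-1}-\tfrac14\gamma_J .
\]
Take a normalized $\Phi\in D(H(0))$ with finitely many bosons and $\|(H(0)-\cE)\Phi\|\le\min\{\omega_J^2,\gamma_J/6\}$. Then
\[
\gamma_J/3\le|\la\phi(\one_{I_J}v)\ra_\Phi|\le\sqrt{8\lambda_J\omega_J}\,\max_\pm\|b_\pm\Phi\| .
\]
By reflection symmetry we may assume that $b=b_+$ satisfies $\|b\Phi\|^2\ge J/72$.

We conclude with a version of Feynman's single-mode bound \cite{Feynman}. Let $\kappa(k)=k-q_J$, so that $|\kappa|\le\omega_J^2$ on the support of $f=f_+$, and let $\mu=\la f,v\ra\in\R$. Then
\begin{align*}
H(q_J)b^*&=b^*(H(0)+\omega_J)+\mu+2a^*(\kappa f)P_f+a^*(\kappa^2f),\\
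H(-q_J)b&=b(H(0)-\omega_J)-\mu-2a(\kappa f)P_f+a(\kappa^2f).
\end{align*}
We apply these to $\Phi$, pair them with $b^*\Phi$ and $b\Phi$, and add. The terms with $\mu$ cancel in the real part. With $\cN_J=d\Gamma(\one_{I_J})$ we obtain
\[
\la b^*\Phi,(H(q_J)-\cE)b^*\Phi\ra+\la b\Phi,(H(-q_J)-\cE)b\Phi\ra\le\omega_J+C\omega_J^2\|(\cN_J+1)\Phi\|\,(\|P_f\Phi\|+1).
\]
The interaction is infinitesimally bounded relative to $P_f^2+H_f$. So $\|P_f\Phi\|$ and $\omega_J\|(\cN_J+1)\Phi\|\le\|(H_f+1)\Phi\|$ are bounded uniformly in $J$, and the right side is at most $C\omega_J$. The left side is at least $\Delta(q_J)\|b\Phi\|^2$. Hence $\Delta(q_J)\le C\omega_J/J$, which together with \eqref{eq:E0ex} proves Theorem~\ref{thm:example}.

\section{Proof of Theorem \ref{thm:explicit}}

After a rescaling of lengths, \eqref{eq:HN} is of the form \eqref{eq:H}, and the upper bound is Lemma~\ref{lem:basic}(ii). By Proposition~\ref{prop:def} it suffices to prove the lower bound for the operator with cutoff $M=\{|k|\le\Lambda\}$, which we again call $H$. We start from a quantitative form of Gross' inequality. Here $p=\sum_jp_j$.

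\begin{lemma}\label{lem:gross}
For normalized $\Psi\in\cQ$ and $\nu(k)=\|a_k\Psi\|^2$,
\[
\la H\ra_\Psi-\cE\ge\frac1N|\la p\ra_\Psi|^2+\frac14\int\big(\sqrt{\nu(k)}-\sqrt{\nu(-k)}\big)^2dk .
\]
\end{lemma}

\begin{proof}
In the Schr\"odinger representation $a_k$ is the Gaussian gradient, with $\overline{a_k\Psi}=a_{-k}\overline\Psi$. Write $\Psi=u|\Psi|$ with $|u|=1$, and put $F(k)=\bar u\,a_k\Psi$ and $\tilde F(k)=\overline{F(-k)}$. We apply the chain rule \cite[Prop.~1.2.3]{Nualart} to $(|\Psi|^2+\eps^2)^{1/2}-\eps$ and let $\eps\to0$. This gives
\[
\la\cN\ra_{|\Psi|}\le\tfrac14\int\|F+\tilde F\|^2dk,\qquad\|\nabla_j|\Psi|\|\le\|\re\bar u\nabla_j\Psi\| .
\]
All other terms in $H$ are multiplication operators. Hence
\[
\la H\ra_\Psi-\la H\ra_{|\Psi|}\ge\sum_j\|\im\bar u\nabla_j\Psi\|^2+\tfrac14\int\|F-\tilde F\|^2dk .
\]
The claim follows from $\la H\ra_{|\Psi|}\ge\cE$, from $\la p_j\ra_\Psi=\la|\Psi|,\im\bar u\nabla_j\Psi\ra$, and from the triangle inequality.
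\end{proof}

Let $P=|P|\mathbf e$ with a unit vector $\mathbf e$. We write $\Delta=\Delta(P)$ and may assume $\theta:=1-\Delta>0$. Choose normalized $\Psi_n$ in the spectral subspaces $|\Pi-P|\le1/n$, $|H-E(P)|\le1/n$, and let $\nu_n(k)=\|a_k\Psi_n\|^2$. By \eqref{eq:decouple} they contain no bosons outside $M$ for large $n$. We have
\[
\mathbf e\cdot\la\Pi\ra_{\Psi_n}=\mathbf e\cdot\la p\ra_{\Psi_n}+\tfrac12\int(\mathbf e\cdot k)\big(\nu_n(k)-\nu_n(-k)\big)dk .
\]
Factorizing the difference and using Cauchy--Schwarz and Lemma~\ref{lem:gross}, we find
\begin{equation}\label{eq:CS}
P^2\le\Delta\,(N+4Z^2),\qquad Z^2=\limsup_n\int_M(\mathbf e\cdot k)^2\nu_n(k)\,dk .
\end{equation}

To bound $Z$ we need an estimate of Lieb--Yamazaki type \cite{LY}. Split the interaction at $|k|=32N\alpha/\pi$. By \eqref{eq:LY}, applied with $p_j$, the high momentum part for particle $j$ is bounded as a form by $\frac12p_j^2+\|f\|^2(8\cN+4)$, where $\|f\|^2\le1/(16N)$. The low momentum parts together with $\frac12\cN$ are at least $-128N^3\alpha^2/\pi^2$. Thus
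\[
H\ge\tfrac12\sum_jp_j^2-\tfrac14-13N^3\alpha^2 .
\]
Put $b^2=3+26N^3\alpha^2$. Since $\cE\le0$, $E(P)<1$ and $L\ge1$, this implies $\sum_j\|p_j\Psi_n\|^2\le b^2$ for large $n$, and also $p_j^2+b^2\le2b^2L$. Therefore $R(\theta)^2\le\theta^{-2}R\le2b^2\theta^{-2}(p_j^2+b^2)^{-1}$. For every $\Theta\in\HH$ it follows that
\begin{equation}\label{eq:Rint}
\int g(k)^2\|R(\theta)e^{-ikx_j}\Theta\|^2dk\le\frac{2b^2}{\theta^2}\sup_q\int\frac{g(k)^2\,dk}{(q-k)^2+b^2}\,\|\Theta\|^2=\frac{2\alpha b}{\theta^2}\|\Theta\|^2,
\end{equation}
where the supremum is attained at $q=0$ by rearrangement.

Since $L\Psi_n-(1+\Delta)\Psi_n\to0$ in $\cQ$, the pull-through formula \eqref{eq:pull} with $w=1$ gives $a_k\Psi_n=R(2)((1+\Delta)a_k\Psi_n-\rho_k\Psi_n)+o(1)$, where $\rho_k=g(k)\sum_je^{-ikx_j}$. As $\Delta<1$, we can solve this to get
\[
a_k\Psi_n=-g(k)\sum_jR(\theta)e^{-ikx_j}\Psi_n+o(1)\quad\text{in }L^2(M,\HH).
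\]
Moreover, $He^{-ikx_j}=e^{-ikx_j}(H-2k\cdot p_j+k^2)$ implies, uniformly in $k$,
\[
(1+k^2)R(\theta)e^{-ikx_j}\Psi_n=e^{-ikx_j}\Psi_n+2R(\theta)e^{-ikx_j}\,k\cdot p_j\Psi_n+o(1).
\]
We insert this and use $\int(\mathbf e\cdot k)^2g^2(1+k^2)^{-2}dk=\alpha/6$ for the first term and \eqref{eq:Rint} for the second. The result is
\[
Z\le N\sqrt{\alpha/6}+\theta^{-1}\sqrt{8N\alpha b^3}.
\]
Hence $N+4Z^2\le\mathfrak m/\theta^2$, and \eqref{eq:CS} gives $|P|(1-\sqrt\Delta)\le|P|\theta\le\sqrt{\mathfrak m\Delta}$. Solving for $\sqrt\Delta$ proves Theorem~\ref{thm:explicit}.

\appendix
\section{Definition of the Hamiltonian}

This appendix collects the standard facts used above, in the generality we need. Let $H_0=p^2+h+H_f$ and $\cQ=D(H_0^{1/2})$. With $M_\Lambda$ as in Section~\ref{sec:key}, put $W_\Lambda=\phi(\one_{M_\Lambda}v_{x,y})$. By (A3) we have $g\in L^2(M_\Lambda)$. So $W_\Lambda\in\cB(\cQ,\HH)$, and $H_\Lambda=H_0+W_\Lambda$ is self-adjoint on $D(H_0)$.

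\begin{proposition}\label{prop:def}
There is a form $W$ on $\cQ$ with $\eps_\Lambda:=\|W-W_\Lambda\|_{\cB(\cQ,\cQ^*)}\to0$. The form $H_0+W$ defines a self-adjoint operator $H$ with form domain $\cQ$, and $\frac12H_0-C\le H\le2H_0+C$. We have $|\cE_\Lambda-\cE|\le C\eps_\Lambda$, and $(H_\Lambda-\cE+w)^{-1}\to R(w)$ in $\cB(\HH,\cQ)$, locally uniformly in $w>0$. The same form bounds hold on the fibers, uniformly in $P$, and $E_\Lambda(P)\to E(P)$. The function $E$ is continuous, and $\cE=\inf_PE(P)$.
\end{proposition}

\begin{proof}
Let $S=M_{\Lambda'}\setminus M_\Lambda$, and let $\eta^2$ be the integral in (A3) restricted to $S$. Let $S_1$ be the part of $S$ where $\omega\ge k^2\min\{\omega,1\}$, and let $S_2=S\setminus S_1$. Then $\|\one_{S_1}g/\sqrt\omega\|^2\le2\eta^2$, so the interaction with $S_1$ is bounded as a form by $C\eta(H_f+1)$. On $S_2$ we use the commutator identity of Lieb and Yamazaki \cite{LY},
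\begin{equation}\label{eq:LY}
\phi(\one_{S_2}v_{x,y})=\sum_{i=1}^d\big[p_i,a(f_i)-a^*(f_i)\big],\qquad f_i=\frac{k_i}{k^2}\one_{S_2}v_{x,y}.
\end{equation}
Both $\|f\|^2$ and $\|f/\sqrt\omega\|^2$ are at most $2\eta^2$, so this part is bounded by $C\eta(H_0+1)$. Hence $W_\Lambda$ is Cauchy in $\cB(\cQ,\cQ^*)$, and the limit $W$ is infinitesimally form bounded. The KLMN theorem and the resolvent identity give the claims about $H$. On the fibers, replace $p$ by $P-P_f$. Finally, $E(P)-P^2$ is a finite infimum of affine functions and hence continuous, so the direct integral decomposition gives $\cE=\inf E$.
\end{proof}

We identify $\cF$ with $L^2$ of the Gaussian probability space indexed by the real Hilbert space $\mathfrak h=\{f\in L^2\,|\,f(-k)=\overline{f(k)}\}$. In this Schr\"odinger representation, $\phi(f)$ is multiplication by a real function for $f\in\mathfrak h$. Moreover, $\Gamma(B)$ preserves positivity for every contraction $B$ that leaves $\mathfrak h$ invariant \cite[Ch.~I]{Simon}.

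\begin{proposition}\label{prop:pos}
In the Schr\"odinger representation $W_\Lambda$ is a real multiplication operator. The operators $e^{-t(h+H_f)}$, $e^{i\xi P_f}$, $e^{i\xi\Pi}$, $e^{-tH}$ and $R(w)$ preserve positivity. For $\Psi\in\cQ$ we have $|\Psi|\in\cQ$ and $\la H\ra_{|\Psi|}\le\la H\ra_\Psi$.
\end{proposition}

\begin{proof}
By (A2), $\one_{M_\Lambda}v_{x,y}\in\mathfrak h$, and $e^{-t\omega}$ and $e^{i\xi k}$ leave $\mathfrak h$ invariant. With (A1) this proves the claims about $W_\Lambda$ and the free operators. If $W_\Lambda$ is truncated to a bounded function, Trotter's formula shows that the semigroup preserves positivity. This persists when we remove first the truncation and then the cutoff, by strong resolvent convergence with a uniform lower bound. The last claim follows from $\la e^{-tH}\ra_\Psi\le\la e^{-tH}\ra_{|\Psi|}$ as $t\downarrow0$.
\end{proof}

Finally we record the pull-through formula (cf.\ \cite{Frohlich}). As before, $\rho_k$ is multiplication by $v_{x,y}(k)$.

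\begin{proposition}
Let $M=M_\Lambda$, $w>0$ and $\Theta\in D(d\Gamma(\one_M)^{1/2})$. Then, in $L^2(M,\HH)$,
\begin{equation}\label{eq:pull}
a_kR(w)\Theta=R(w+\omega(k))\big(a_k\Theta-\rho_kR(w)\Theta\big).
\end{equation}
\end{proposition}

\begin{proof}
Let $\Lambda'\ge\Lambda$ be large and $f\in L^2(M)$. The vectors $\chi\in D(H_0)$ with finitely many bosons form a core for $H_{\Lambda'}$, and they satisfy
\[
H_{\Lambda'}a^*(f)\chi=a^*(f)H_{\Lambda'}\chi+a^*(\omega f)\chi+\int_Mf(k)\rho_k^*\chi\,dk .
\]
Pair this with $(H_{\Lambda'}-\cE+w)^{-1}\Theta$. Letting $f$ vary, and $\chi$ vary over a countable core, gives \eqref{eq:pull} for the resolvents of $H_{\Lambda'}$. The limit $\Lambda'\to\infty$ follows from Proposition~\ref{prop:def} and $d\Gamma(\one_M)\le\Lambda H_f$.
\end{proof}

\end{document}
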